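\documentclass[a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Degrees and genera of smooth curves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the triples $(d,l,g)$ for which some smooth Enriques surface of degree $2d$ in $\PP^d$ contains a smooth curve of degree $l$ and genus $g$. On every unnodal Enriques surface with a primitive polarization of degree $2d$, we find a smooth curve of degree $l$ and genus $g\geq 2$ whenever $g$ is at least $d/4$ below the Hodge index bound.
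\end{abstract}
\maketitle

\section{Introduction}
An Enriques surface is a smooth projective surface $Y$ with $H^1(Y,\mathcal O_Y)=0$ whose canonical class has order two. All surfaces in this paper are complex. One calls $Y$ \emph{unnodal} if it contains no smooth rational curve, and a general Enriques surface has this property. A very ample divisor $H$ with $H^2=2d$ embeds $Y$ into $\PP^d$. Such divisors exist only for $d\geq 5$.

The degree--genus problem, which goes back to Halphen, asks for the pairs $(l,g)$ that occur as the degree and the genus of a smooth irreducible curve on a surface of a given kind. One can let the surface vary, or one can fix it. For Enriques surfaces we solve the first version completely. We solve the second one for unnodal surfaces and $g\geq 2$, outside a strip of width $d/4$.

Two invariants govern the answer. Let $S_Y$ be the numerical lattice of $Y$, let $h\in S_Y$ be the class of $H$, and let $x$ be the class of a curve of degree $l$ and genus $g$. The \emph{discriminant} of the curve is
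\[\delta=(x.h)^2-x^2h^2=l^2-4d(g-1).\]
The Hodge index theorem says that $\delta\geq 0$. \emph{Cossec's function} is
\[\Phi(h)=\min\{\,|e.h| \mid e\in S_Y\setminus\{0\},\ e^2=0\}.\]
An ample class $h$ is very ample precisely when $\Phi(h)\geq 3$.

\begin{theorem}\label{thm:classification}
Let $d\geq 5$, $l\geq 1$ and $g\geq 0$ be integers and $\delta=l^2-4d(g-1)$. There is an Enriques surface with a very ample divisor $H$ and a smooth irreducible curve $C$ of genus $g$ such that $H^2=2d$ and $C.H=l$ if and only if $\delta\geq 0$ and none of the following holds:
\begin{enumerate}
\item[(a)] $\delta=1$ and $l\equiv\pm1 \bmod d$;
\item[(b)] $\delta=4$ and $l\equiv\pm2 \bmod 2d$;
\item[(c)] $\delta=d=5$.
\end{enumerate}
For $g\geq 1$ the surface can be chosen unnodal.
\end{theorem}

\begin{remark}\label{rmk:exceptions}
The three exceptions have a common cause: each of them forces $\Phi(h)\leq 2$. To see this we use the identity
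\begin{equation}\label{eq:disc}
(y.h)^2-2d\,y^2=a^2\delta \qquad\text{for } y=ax-sh.
\end{equation}
\begin{itemize}
\item In case (a) write $l=sd\pm1$. Then $2x-sh$ is isotropic of degree $\pm 2$.
\item In case (b) write $l=2sd\pm 2$. Then $x-sh$ is isotropic of degree $\pm2$.
\item In case (c) we have $l=10s+5$ for some $s$, and $x-sh$ has square $2$ and degree $5$. A vector of square $2$ is a sum of two isotropic vectors (Lemma~\ref{lem:reduction}). Their degrees are positive, so one of them is at most $2$.
\end{itemize}
\end{remark}

Away from the Hodge index bound $g\leq 1+l^2/4d$ there is no need to choose the surface or the polarization.

\begin{theorem}\label{thm:fixed}
Let $Y$ be an unnodal Enriques surface, $H$ an ample divisor with primitive class $h$ and $H^2=2d$, and $l\geq 1$.
\begin{enumerate}
\item For every integer $g$ with
\[2\leq g\leq 1+\frac{l^2}{4d}-\frac d4\]
there is a smooth irreducible curve on $Y$ of degree $l$ and genus $g$.
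\item Suppose that $\Phi(h)\leq 7$, which is automatic for $H^2<64$. If $Y$ contains a smooth irreducible curve of degree $l$ and genus $g_0$, then it contains one of degree $l$ and genus $g$ for every $2\leq g\leq g_0$.
\end{enumerate}
\end{theorem}

The lattice $S_Y$ is isometric to the even unimodular lattice $E_{10}$ of signature $(1,9)$. Part (1) rests on the following arithmetic statement, whose proof takes up most of the paper.

\begin{theorem}\label{thm:lattice}
Let $h\in E_{10}$ be primitive with $h^2=2d>0$. For all integers $l,m$ with
\[l^2-4dm\geq d^2\]
there is $x\in E_{10}$ with $x.h=l$ and $x^2=2m$.
\end{theorem}

\begin{remark}
For $h=(1,d,0)\in U\oplus E_8(-1)$ and $l=d$ the inequality in Theorem~\ref{thm:lattice} is also necessary. So it cannot be weakened, for any $d$, without further assumptions on $h$. This $h$ is not very ample, and we make no claim of sharpness for very ample classes.

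For $\delta<d^2$ the answer on a fixed surface depends on $h$, and we do not list it. Gaps do occur in this range. If $h^\perp$ contains no vector of square $-2$, as for the Weyl vector of $E_{10}$, then in degree $2d$ the genus $d+1$ occurs and the genus $d$ does not.
\end{remark}

\begin{corollary}\label{cor:sum}
Let $m\leq 0$ be an integer. Every $h\in E_{10}$ with $h^2>0$ is a sum of two vectors of square $2m$.
\end{corollary}
\begin{proof}
Write $h=kh_0$ with $k\geq1$, $h_0$ primitive and $h_0^2=2d_0$. Theorem~\ref{thm:lattice} gives $x$ with $x.h_0=kd_0$ and $x^2=2m$. Then $2x.h=h^2$, so $(h-x)^2=x^2$.
\end{proof}

Earlier work on the degree--genus problem concerns other surfaces. Gruson and Peskine \cite{GP82} used sums of squares to construct curves on cubic surfaces, and Mori \cite{Mor84} treated quartic surfaces. Oguiso \cite{Ogu94} found rational curves of every degree on K3 surfaces of every degree, and Knutsen \cite{Knu02} settled all genera on K3 surfaces. Theorem~\ref{thm:classification} is the counterpart of Knutsen's theorem for Enriques surfaces.

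The closest result to Theorem~\ref{thm:lattice} is the case $m=-1$ of Corollary~\ref{cor:sum}. It was conjectured, for all $h\in E_{10}$, by Borisov and Nuer \cite{BN18}, because it yields Ulrich line bundles on unnodal Enriques surfaces. They proved it for the multiples of the Fano class by means of the four square theorem. The conjecture was recently proved by Wang and Yi \cite{WY26}, who also decided the analogous question for all even unimodular Lorentzian lattices. For a primitive class of positive square their theorem is the single pair $(l,m)=(d,-1)$ of Theorem~\ref{thm:lattice}. We do not use it.

\subsection*{Outline}
Theorem~\ref{thm:lattice} asks for a vector of prescribed length in a coset of the definite lattice $h^\perp$ of rank $9$. The squared length may be as small as a quarter of the determinant, and no finite set of exceptions is allowed. We distinguish two cases according to the root system of $h^\perp$.

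If it contains $A_4$ or $D_4$, this root lattice sits in $E_{10}$ in only one way, and its cosets represent all the numbers they can. The equation then turns into an inequality, which we solve in Section~\ref{sec:rich}. Otherwise $h^\perp$ has few roots. We show in Section~\ref{sec:poor} that this forces its sublattices of rank $7$, $8$ and $9$ to have large determinant. These bounds are strong enough for the circle method to succeed without exceptions (Section~\ref{sec:circle}). For effective results of this type on general quadratic forms see \cite{BD08} and the references there.

Theorem~\ref{thm:classification} is proved in Section~\ref{sec:curves}, independently of Sections~\ref{sec:rich}--\ref{sec:circle}. We construct the polarization from a fraction with small denominator. For rational curves we also use that the nef cone of a nodal surface is determined by data modulo $2$.

\section{Preliminaries and notation}

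\subsection{Definite lattices}
Root lattices are positive definite in this paper. On a positive definite lattice $K$ we write $\langle u,v\rangle$ for the inner product and set $Q(u)=|u|^2/2$. A \emph{root} of $K$ is a vector with $Q(u)=1$. The dual lattice is $K^\vee$, and
\[\Theta_K(t)=\sum_{u\in K}e^{-\pi t|u|^2}\qquad (t>0).\]
We need three standard facts about a lattice $K$ of rank $k$.
\begin{itemize}
\item Poisson summation gives $\Theta_{K^\vee}(t)=\sqrt{\det K}\;t^{-k/2}\,\Theta_K(1/t)$. It also shows that the sum of $e^{-\pi t|u|^2}$ over a translate of $K$ in $K\otimes\RR$ is at most $\Theta_K(t)$.
\item If $N\subseteq K^\vee$ is a primitive sublattice, then $\det(K\cap N^\perp)=\det K\cdot\det N$.
\item If $K$ has a basis whose Gram--Schmidt vectors have squared lengths $\beta_1,\dots,\beta_k$, then every translate of $K$ in $K\otimes\RR$ contains a vector $u$ with $Q(u)\leq\frac18\sum\beta_i$.
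\end{itemize}
We realize $E_8$ as the set of vectors in $\ZZ^8\cup(\ZZ+\frac12)^8$ with even coordinate sum. The covering radius $\mu$ of $E_8$, $D_4$, $A_4$ satisfies $\mu^2=1$, $1$, $6/5$ respectively \cite[Chapter 4]{CS99}.

\subsection{The Enriques lattice}
Let $R$ be an even positive definite lattice. We write the elements of $(U\oplus R(-1))\otimes\QQ$ as triples, with
\[(a,b,w).(s,t,u)=at+bs-\langle w,u\rangle,\qquad q(x)=x^2/2 .\]
Throughout, $f=(0,1,0)$, so that $f.(a,b,w)=a$. Let $h=(a,b,w)$ with $a>0$ and $q(h)=d$, let $x=(s,t,u)$, and put $\sigma=s/a$. The first coordinate of $x-\sigma h$ vanishes, so $q(x-\sigma h)=-Q(u-\sigma w)$. In other words,
\begin{equation}\label{eq:basic}
q(x)=\sigma\,(x.h)-\sigma^2d-Q(u-\sigma w).
\end{equation}

We identify $E_{10}$ with $U\oplus E_8(-1)$. A root of $E_{10}$ is a vector of square $-2$. The group $O(E_{10})$ is transitive on primitive isotropic vectors. By \cite[Theorem 1.14.4]{Nik79}, an even negative definite lattice of rank $k$ whose discriminant group has at most $8-k$ generators has a unique primitive embedding into $E_{10}$ up to $O(E_{10})$. This applies to $A_1$, $A_4$ and $D_4$, all of whose embeddings are primitive; see \cite{Shi21} for arbitrary root lattices. Hence $O(E_{10})$ is transitive on roots. Moreover, for $R=A_4$ or $D_4$ the orthogonal complement of any copy of $R(-1)$ in $E_{10}$ is isometric to $U\oplus R(-1)$.

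\begin{lemma}\label{lem:reduction}
Let $R$ be $E_8$, $D_4$ or $A_4$, with covering radius $\mu$, and set $\beta=2-\mu^2$. Let $h\in U\oplus R(-1)$ with $q(h)=d>0$. After an isometry, $h=(a,b,w)$ with $1\leq a\leq b$ and $|w|\leq\mu a$. In particular, $2d\geq\beta a^2$. For $R=E_8$ we can take $a=\Phi(h)$, so that $\Phi(h)^2\leq h^2$.
\end{lemma}
\begin{proof}
Choose an element of the orbit of $h$ whose first coordinate $a$ is positive and minimal. For $v\in R$ the map
\[(a,b,w)\mapsto(a,\;b+\langle w,v\rangle+aQ(v),\;w+av)\]
is an isometry, so we can achieve $|w|\leq\mu a$. We have $b>0$ because $d>0$. Exchanging the first two coordinates shows that $b\geq a$. For $R=E_8$, transitivity on primitive isotropic vectors gives $a=\Phi(h)$.
\end{proof}

\begin{lemma}\label{lem:two_isotropic}
Let $h\in E_{10}$ with $q(h)=d>0$. Let $e,e'\in E_{10}$ be non-proportional isotropic vectors with $a=e.h>0$ and $a'=e'.h>0$. Then $k=e.e'\geq 1$ and
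\[h=\tfrac{a'}{k}e+\tfrac ak e'+h',\qquad h'.e=h'.e'=0,\qquad d=\tfrac{aa'}{k}+q(h')\leq\tfrac{aa'}k .\]
\end{lemma}
\begin{proof}
Both vectors lie in the closure of the same component of $\{y\mid y^2>0\}$, so $k>0$. The orthogonal complement of $e$ and $e'$ is negative definite.
\end{proof}

\subsection{Curves on an Enriques surface}
The \emph{positive cone} of $Y$ is the component of $\{y\in S_Y\otimes\RR\mid y^2>0\}$ which contains the ample classes. An irreducible curve has square at least $-2$, with equality exactly for smooth rational curves. We use the following known results.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item An ample divisor with class $h$ is very ample if and only if $\Phi(h)\geq 3$.
\item If $Y$ is unnodal, then every $x\in S_Y$ in the positive cone is ample and is the class of a smooth irreducible curve of genus $q(x)+1$.
\item There is an unnodal Enriques surface containing a smooth elliptic curve with primitive class.
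\item There are an Enriques surface $Y$ and a root $\rho\in S_Y$ with the following properties. Let $\Delta(Y)$ be the set of roots congruent to $\rho$ modulo $2S_Y$. The hyperplanes orthogonal to $\Delta(Y)$ cut the positive cone into chambers, which the reflections in $\Delta(Y)$ permute transitively, and the ample cone is one of them. The elements of $\Delta(Y)$ of positive degree are effective, and they include the classes of all smooth rational curves.
\end{enumerate}
\end{proposition}

Statement (1) is \cite[Theorem 1.2]{Knu01}. For (2) see \cite[Chapters III and IV]{CD89}: the linear system has no base points or two simple ones, and Bertini's theorem applies. For (3) take a half-fiber on a very general Enriques surface \cite[VIII.18]{BHPV04}. For (4) take a general nodal surface \cite{CD85}, that is, one with root invariant $(A_1,0)$, and apply the description of the splitting roots and of the nef cone in \cite[Remark 2.6, Proposition 2.8]{BG25}.

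\section{Polarizations orthogonal to $A_4$ or $D_4$}\label{sec:rich}

\begin{definition}
Let $h\in E_{10}$ with $h^2>0$. We call $h$ \emph{rich} if the positive definite lattice $h^\perp(-1)$ has a sublattice isometric to $A_4$ or $D_4$.
\end{definition}

The argument for $A_4$ in the next lemma is the one behind Cauchy's polygonal number theorem.

\begin{lemma}\label{lem:cosets}
Let $R$ be $A_4$ or $D_4$ and $v\in R^\vee$. Then $Q$ takes every non-negative value in $Q(v)+\ZZ$ on the coset $v+R$.
\end{lemma}
\begin{proof}
Two of the cosets of $D_4$ consist of the vectors of $\ZZ^4$ of even, respectively odd, squared length. For these the claim is the four square theorem. The other two are isometric to the second by triality.

Up to sign, the cosets of $A_4$ are the sets
\[\Bigl\{z-\tfrac j5(1,1,1,1,1)\Bigm| z\in\ZZ^5,\ \textstyle\sum z_i=j\Bigr\},\qquad j=0,1,2,\]
and the squared length is $\sum z_i^2-j^2/5$. So we have to solve $\sum z_i=j$ and $\sum z_i^2=N$ for all $N\geq j$ with $N\equiv j\bmod 2$. We may assume $N>0$. Put $z_5=1$ if $j$ is even and $z_5=0$ if $j$ is odd. Then $A=N-z_5^2$ is odd and positive, and $B=j-z_5=\pm1$. By the three square theorem, $4A-1=X_1^2+X_2^2+X_3^2$ with odd $X_i$. Choose the sign of $X_3$ such that $4$ divides $B+X_1+X_2+X_3$. The four integers $(B\pm X_1\pm X_2\pm X_3)/4$ with an even number of minus signs have sum $B$, and their squares have sum $A$.
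\end{proof}

Now let $h$ be rich. Fix a copy of $R(-1)$ in $h^\perp$, with $R=A_4$ or $D_4$. Let $\Lambda\cong U\oplus R(-1)$ be its orthogonal complement in $E_{10}$. It contains $h$.

\begin{lemma}\label{lem:lift}
Let $x'\in\Lambda^\vee$ and $m\in\ZZ$ with $q(x')>m-2/5$. Then there is $x\in E_{10}$ with $x.h=x'.h$ and $q(x)=m$.
\end{lemma}
\begin{proof}
Since $E_{10}$ is unimodular, there is $v\in R^\vee$ with $x'+v\in E_{10}$. Then $q(x')-m\equiv Q(v)\bmod\ZZ$, and $Q(v)$ is congruent to one of $0,\frac25,\frac12,\frac35$. So $q(x')-m>-2/5$ implies $q(x')-m\geq0$. By Lemma~\ref{lem:cosets} we can change $v$ within its coset such that $Q(v)=q(x')-m$. Take $x=x'+v$.
\end{proof}

\begin{proposition}\label{prop:nogaps}
Let $h$ be rich, $x_0\in E_{10}$, and $m\leq q(x_0)$ an integer. Then there is $x\in E_{10}$ with $x.h=x_0.h$ and $q(x)=m$.
\end{proposition}
\begin{proof}
The projection $x'$ of $x_0$ to $\Lambda^\vee$ satisfies $q(x')\geq q(x_0)$. Apply Lemma~\ref{lem:lift}.
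\end{proof}

\begin{proposition}\label{prop:rich}
Theorem~\ref{thm:lattice} holds if $h$ is rich.
\end{proposition}
\begin{proof}
Put $\beta=4/5$ for $R=A_4$ and $\beta=1$ for $R=D_4$. By Lemma~\ref{lem:reduction} we can choose coordinates on $\Lambda$ such that $h=(a,b,w)$ with $a\geq1$ and $2d\geq\beta a^2$. We look for $x'=(s,t,u)$ with $s,t\in\ZZ$ and $u\in R^\vee$ such that
\[x'.h=at+bs-\langle w,u\rangle=l .\]
Write $a\ZZ+\langle w,R^\vee\rangle=k\ZZ$ with $k>0$, and put $p=a/k$. Since $h$ is primitive, $\gcd(b,k)=1$. So the solutions of $bs\equiv l\bmod k$ form a residue class modulo $k$. We choose $s$ in this class such that $\sigma=s/a$ satisfies
\[\Bigl|\sigma-\frac l{2d}\Bigr|\leq\frac1{2p}.\]
The remaining condition is $\langle w,u\rangle\equiv bs-l\bmod a$. Its solutions $u$ form a coset of a sublattice of index $p$ in $R^\vee$.

The lattice $R$ has a basis whose first $j$ vectors span $A_j$ for $j\leq3$. Its Gram--Schmidt vectors have squared lengths $2,\frac32,\frac43,\frac1\beta$. For the dual basis in reverse order we get $(\beta_1,\dots,\beta_4)=(\beta,\frac34,\frac23,\frac12)$. A sublattice of index $p$ has a triangular basis with respect to this one, with squared lengths $p_i^2\beta_i$ for positive integers $p_i$ with $\prod p_i=p$. As $\sum(p_i^2-1)\leq p^2-1$, we can choose $u$ such that
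\[Q(u-\sigma w)\leq\frac18\sum\beta_i+\frac\beta8(p^2-1)<\frac25+\frac d4\Bigl(1-\frac1{p^2}\Bigr).\]
Here we used $\sum\beta_i\leq 35/12$ and $\beta p^2\leq 2d$. Now \eqref{eq:basic} gives
\[q(x')=\frac{l^2}{4d}-d\Bigl(\sigma-\frac l{2d}\Bigr)^2-Q(u-\sigma w)>\frac{l^2}{4d}-\frac d4-\frac25\geq m-\frac25 ,\]
and Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{lemma}\label{lem:phi8}
If $h^2>0$ and $\Phi(h)\leq7$, then $h$ is rich.
\end{lemma}
\begin{proof}
We may assume $f.h=\Phi(h)$. The lattice $f^\perp$ has a basis of roots $\alpha_0,\dots,\alpha_8$ forming an $\widetilde E_8$ diagram. We label it such that $\alpha_0,\dots,\alpha_7$ is a chain, $\alpha_8$ is joined to $\alpha_5$, and
\[f=\alpha_0+2\alpha_1+3\alpha_2+4\alpha_3+5\alpha_4+6\alpha_5+4\alpha_6+2\alpha_7+3\alpha_8 .\]
The affine Weyl group of this diagram fixes $f$, and after applying one of its elements we have $h.\alpha_i\geq0$ for all $i$. Let $Z=\{i\mid h.\alpha_i>0\}$. Then $\Phi(h)$ is at least the sum of the coefficients indexed by $Z$. Suppose that $h$ is not rich, so that $Z$ meets every subdiagram of type $A_4$ or $D_4$. There are four cases.
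\begin{itemize}
\item $5\in Z$. Since $Z$ meets $\{1,2,3,4\}$, we get $\Phi(h)\geq6+2$.
\item $5\notin Z$ and $4\in Z$. Since $Z$ meets $\{0,1,2,3\}$ and $\{6,7,8\}$, we get $\Phi(h)\geq5+1+2$.
\item $4,5\notin Z$ and $3\in Z$. Since $Z$ meets $\{6,7\}$ and $\{6,8\}$, we get $\Phi(h)\geq4+4$.
\item $3,4,5\notin Z$. Then $2,6,8\in Z$ and $\Phi(h)\geq10$.\qedhere
\end{itemize}
\end{proof}

\section{Polarizations with few roots}\label{sec:poor}
In this section and the next, $h\in E_{10}$ is primitive, $h^2=2d>0$, and $h$ is not rich. We set
\[L=h^\perp(-1),\qquad D=2d .\]
The lattice $L$ is even and positive definite of rank $9$, and $L^\vee/L$ is cyclic of order $D$. Lemmas~\ref{lem:reduction} and~\ref{lem:phi8} give
\begin{equation}\label{eq:D64}
D\geq\Phi(h)^2\geq64 .
\end{equation}
The root system of $L$ has only components of type $A_1$, $A_2$ and $A_3$. Hence a sublattice of rank $7$ has at most $26$ roots, and one of rank $8$ has at most $30$.

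We turn these counts into lower bounds for determinants. Poisson summation is used as in the linear programming bounds for sphere packings \cite{CE03}.

\begin{lemma}\label{lem:det}
Every sublattice $K\subseteq L$ of rank $k\in\{7,8\}$ has $\det K\geq14$.
\end{lemma}
\begin{proof}
The function $(4-|u|^2)e^{-4|u|^2/3}$ on $\RR^k$ has the non-negative Fourier transform
\[\Bigl(\frac{3\pi}4\Bigr)^{k/2}\Bigl(4-\frac{3k}8+\frac{9\pi^2}{16}|v|^2\Bigr)e^{-3\pi^2|v|^2/4}.\]
On $K$ the function is positive only at $0$ and at the roots, of which there are at most $4k-2$. Poisson summation gives
\[4+2(4k-2)e^{-8/3}\geq\frac1{\sqrt{\det K}}\Bigl(\frac{3\pi}4\Bigr)^{k/2}\Bigl(4-\frac{3k}8\Bigr).\]
For $k=7$ we get $\sqrt{\det K}\geq27.6/7.62$, and for $k=8$ we get $\sqrt{\det K}\geq30.8/8.17$. Both numbers exceed $\sqrt{13}$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $v_1$ be a shortest non-zero vector of $L^\vee$. Then $|v_1|^2\geq14/D$, and $|v|^2\geq\sqrt{14/D}$ for all $v\in L^\vee\setminus\ZZ v_1$.
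\end{lemma}
\begin{proof}
The lattice $L\cap v_1^\perp$ has rank $8$ and determinant $D|v_1|^2$. The lattice $L\cap\{v_1,v\}^\perp$ has rank $7$ and determinant at most $D|v_1|^2|v|^2\leq D|v|^4$. Apply Lemma~\ref{lem:det}.
\end{proof}

\begin{lemma}\label{lem:theta}
We have $\Theta_{L^\vee}(\sqrt3/2)\leq2.06\sqrt D$ and $\Theta_{L^\vee}(3/2)\leq0.4\sqrt D$.
\end{lemma}
\begin{proof}
We may assume $f.h=\Phi(h)$. The lattice $K=L\cap f^\perp$ has rank $8$ and embeds isometrically into $(f^\perp/\ZZ f)(-1)\cong E_8$. It misses at least $210$ of the $240$ roots of $E_8$. Hence
\[\Theta_K(t)\leq\Theta_{E_8}(t)-210e^{-2\pi t}.\]
The projection of $f$ to $L\otimes\RR$ has squared length $\Phi(h)^2/D\leq1$. So for $s\in\ZZ$ the set $\{u\in L\mid u.f=s\}$ is empty, or it is a translate of $K$ at distance at least $|s|$ from $K\otimes\RR$. Summing over $s$ gives $\Theta_L(t)\leq\Theta_\ZZ(t)\Theta_K(t)$. Applying Poisson summation to $L$, $\ZZ$ and $E_8$, we obtain
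\[\Theta_{L^\vee}(t)\leq\sqrt D\;\Theta_\ZZ(t)\bigl(\Theta_{E_8}(t)-210\,t^{-4}e^{-2\pi/t}\bigr).\]
Recall that $\Theta_{E_8}(t)=1+240\sum_{j\geq1}\sigma_3(j)e^{-2\pi jt}$. The claim follows from these values:
\[
\begin{array}{c|ccc}
t & \Theta_\ZZ(t) & \Theta_{E_8}(t) & 210\,t^{-4}e^{-2\pi/t}\\ \hline
\sqrt3/2 & <1.132 & <2.082 & >0.263\\
3/2 & <1.018 & <1.020 & >0.629
\end{array}\qedhere
\]
\end{proof}

\section{The circle method}\label{sec:circle}
We keep the assumptions of Section~\ref{sec:poor}. Let $l,m$ be as in Theorem~\ref{thm:lattice} and put
\[n=\frac{l^2}{4d}-m\geq\frac D8 .\]
The map $x\mapsto v=x-\frac l{2d}h$ identifies $\{x\in E_{10}\mid x.h=l\}$ with a coset $\gamma+L\subseteq L^\vee$, and $q(x)-m=n-Q(v)$. So we have to show that
\[\mathcal N=\#\{v\in\gamma+L\mid Q(v)=n\}\]
is positive. Write $\mathbf e(z)=e^{2\pi iz}$ and $\tau=\xi+i\eta$, where $\xi\in\RR$ varies and $\eta=5/(4\pi n)$ is fixed. The function
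\[F(\xi)=\sum_{v\in\gamma+L}\mathbf e\bigl((Q(v)-n)\tau\bigr)\]
has period $1$, and $\mathcal N=\int_0^1F(\xi)\,d\xi$.

\subsection{The dissection}
We write rational numbers as $r=a/c$ in lowest terms with $c\geq1$, and we set
\[T_r(\xi)=\frac{\eta}{|c\tau-a|^2}.\]
The symbol $\sum_r$ denotes a sum over $\QQ\cap[0,1)$.

\begin{lemma}\label{lem:farey}
\leavevmode
\begin{enumerate}
\item For every $\xi$ we have $\max_{r\in\QQ}T_r(\xi)\geq\sqrt3/2$.
\item If $r\neq r'$, then $T_r(\xi)T_{r'}(\xi)\leq1$.
\item For $t>0$ we have $\sum_r\operatorname{vol}\{\xi\in\RR\mid T_r(\xi)\geq t\}\leq1/t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The numbers $T_r(\xi)$, together with $\eta$, are the imaginary parts of the points in the $\mathrm{SL}_2(\ZZ)$-orbit of $\tau$. The largest is at least $\sqrt3/2$, and $\eta<\sqrt3/2$ by \eqref{eq:D64}.

(2) The imaginary part of $(c\tau-a)\overline{(c'\tau-a')}$ has absolute value $\eta|ac'-a'c|\geq\eta$.

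(3) Put $X=(\eta t)^{-1/2}$. The set $\{T_r\geq t\}$ is empty for $c>X$. Otherwise it is an interval of radius $\frac\eta c\sqrt{X^2-c^2}$. Let $a/c<a'/c'$ be consecutive among the fractions with denominator at most $X$. By the Cauchy--Schwarz inequality their two radii add up to
\[\frac\eta{cc'}\Bigl(c'\sqrt{X^2-c^2}+c\sqrt{X^2-c'^2}\Bigr)\leq\frac{\eta X^2}{cc'}=\frac1t\Bigl(\frac{a'}{c'}-\frac ac\Bigr).\]
Sum this over the consecutive pairs in $[0,1]$.
\end{proof}

For $r\in\QQ$ let $\Omega_r$ be the set of $\xi$ at which $T_r(\xi)$ is larger than all other $T_{r'}(\xi)$. Up to a countable set, the $\Omega_r$ with $0\leq r<1$ form a fundamental domain for $\RR/\ZZ$. So their measures add up to $1$. By Lemma~\ref{lem:farey} we have $T_r\geq\sqrt3/2$ on $\Omega_r$ and $T_r\leq1$ outside $\Omega_r$.

\subsection{The main term}
Define
\[P=\frac{(2\pi)^{9/2}n^{7/2}}{\Gamma(9/2)\sqrt D},\qquad \kappa=\frac{e^{5/2}}{\eta^{5/2}\sqrt D},\qquad S(t)=\Theta_{L^\vee}(t)-1,\]
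and
\[I=\sum_r\int_{\RR\setminus\Omega_r}T_r^2\,d\xi+\sum_r\int_{\Omega_r}T_r^2\,S(T_r)\,d\xi .\]

\begin{lemma}\label{lem:main_term}
We have $|\mathcal N/P-1|\leq0.111+2.91\,I/D$.
\end{lemma}
\begin{proof}
Fix $r=a/c$ and put $z=\tau-r$. Split $\gamma+L$ into classes modulo $cL$ and apply Poisson summation to each class. This gives
\begin{equation}\label{eq:poisson}
F(\xi)=\frac{\mathbf e(-n\tau)}{\sqrt D\,(-iz)^{9/2}}\sum_{v\in L^\vee}G_r(v)\exp\Bigl(-\frac{\pi i|v|^2}{c^2z}\Bigr),
\end{equation}
where
\[G_r(v)=c^{-9}\sum_{u\in(\gamma+L)/cL}\mathbf e\Bigl(\frac{aQ(u)+\langle u,v\rangle}c\Bigr).\]
Expand $|G_r(v)|^2$ as a sum over pairs $(u+w,u)$ with $w\in L/cL$. The sum over $u$ vanishes unless $w\in cL^\vee$. The group $(L\cap cL^\vee)/cL$ is isomorphic to the $c$-torsion of the cyclic group $L^\vee/L$, so it has at most $c$ elements. Therefore $|G_r(v)|^2\leq c^{-18}\cdot c^9\cdot c$, that is,
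\begin{equation}\label{eq:gauss}
|G_r(v)|\leq c^{-4}.
\end{equation}

Let $M_r(\xi)$ be the contribution of $v=0$ to \eqref{eq:poisson}. We have $|\mathbf e(-n\tau)|=e^{5/2}$. Since $|z|\geq\eta$, we also have $c^{-4}|z|^{-9/2}\leq\eta^{-5/2}T_r^2$. The exponential in \eqref{eq:poisson} has absolute value $e^{-\pi|v|^2T_r}$. Hence
\[|M_r|\leq\kappa\,T_r^2\qquad\text{and}\qquad|F-M_r|\leq\kappa\,T_r^2\,S(T_r).\]
As $\mathcal N=\sum_r\int_{\Omega_r}F\,d\xi$, it follows that
\[\Bigl|\mathcal N-\sum_r\int_\RR M_r\,d\xi\Bigr|\leq\kappa I .\]
Laplace's formula for $1/\Gamma$ gives $\int_\RR M_r\,d\xi=P\,G_r(0)\,\mathbf e(-nr)$. For $r=0$ this equals $P$. By \eqref{eq:gauss} the other fractions contribute at most $P$ times
\[\sum_{c\geq2}\frac{\varphi(c)}{c^4}=\frac{\zeta(3)}{\zeta(4)}-1<0.111,\]
where $\varphi$ is Euler's function. Finally,
\[\frac\kappa P=\Bigl(\frac{4\pi e}5\Bigr)^{5/2}\frac{\Gamma(9/2)}{(2\pi)^{9/2}}\cdot\frac1n<\frac{122}{335.8\,n}<\frac{2.91}D .\qedhere\]
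\end{proof}

\subsection{The error term}
\begin{lemma}\label{lem:error}
We have $I<0.283\,D$.
\end{lemma}
\begin{proof}
Outside $\Omega_r$ we have $T_r\leq1$. So by Lemma~\ref{lem:farey}(3) the first sum in $I$ is at most $\int_0^12t\cdot t^{-1}\,dt=2$.

For the second sum we begin with the range $\sqrt3/2\leq t\leq3/2$. The function $e^{2(t-1)}S(t)$ is a sum of exponentials, hence convex, and it dominates $t^2S(t)$. Evaluating it at the two endpoints with Lemma~\ref{lem:theta} gives
\[t^2S(t)\leq B:=1.58\sqrt D-0.76\]
in this range.

Put $\lambda_v=\pi|v|^2$ and write $y_+=\max(y,0)$. The derivative of $t^2S(t)$ is at most $t\psi(t)$, where
\[\psi(t)=\sum_{v\in L^\vee\setminus\{0\}}(2-\lambda_vt)_+\,e^{-\lambda_vt}.\]
Thus $T^2S(T)\leq B+\int_{3/2}^Tt\psi(t)\,dt$ for $T\geq3/2$. Integrate over the sets $\Omega_r$, whose total measure is $1$, and use Lemma~\ref{lem:farey}(3) again. We obtain
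\[I\leq2+B+\int_{3/2}^\infty\psi(t)\,dt .\]

Consider a single $\lambda=\lambda_v$ and put $y=3\lambda/2$. If $y\geq2$, then $v$ does not contribute to the integral. If $y<2$, its contribution is $\lambda^{-1}e^{-y}(1-y+e^{y-2})$. By convexity, $1-y+e^{y-2}\leq(1+e^{-2})(1-y/2)$ on $[0,2]$. Hence
\[\int_{3/2}^\infty\psi(t)\,dt\leq(1+e^{-2})\sum_{v\neq0}e^{-3\lambda_v/2}\Bigl(\frac1{\lambda_v}-\frac34\Bigr)_+ .\]
We split this sum according to Lemma~\ref{lem:short} and use $D\geq64$.

For $v=jv_1$ we have $1/\lambda_v\leq D/(14\pi j^2)$, and $D/(14\pi)>3/4$. So the non-zero multiples of $v_1$ contribute at most
\[(1+e^{-2})\Bigl(\frac{2\zeta(2)}{14\pi}D-\frac32\Bigr)\leq0.085\,D-1.7 .\]
For the other vectors we have $1/\lambda_v\leq\sqrt D/(\pi\sqrt{14})\leq0.0851\sqrt D$, and therefore $(1/\lambda_v-3/4)_+\leq0.0851(\sqrt D-8)$. By Lemma~\ref{lem:theta} they contribute at most
\[(1+e^{-2})\cdot0.4\sqrt D\cdot0.0851(\sqrt D-8)\leq0.039\,(D-8\sqrt D).\]
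Adding up, and using $\sqrt D\leq D/8$, we find
\[I\leq0.124\,D+1.268\sqrt D-0.46<0.283\,D .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
If $h$ is rich, this is Proposition~\ref{prop:rich}. Otherwise Lemmas~\ref{lem:main_term} and~\ref{lem:error} give $|\mathcal N/P-1|\leq0.111+2.91\cdot0.283<0.94$. Hence $\mathcal N>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Proposition~\ref{prop:known}(2) it suffices to find $x\in S_Y$ with $x.h=l$ and $q(x)=g-1$. In (1) it is provided by Theorem~\ref{thm:lattice}. In (2) it is provided by Lemma~\ref{lem:phi8} and Proposition~\ref{prop:nogaps}. By Lemma~\ref{lem:reduction}, $H^2<64$ implies $\Phi(h)\leq7$.
\end{proof}

\section{Curves of given degree and genus}\label{sec:curves}
It remains to prove Theorem~\ref{thm:classification}. Its conditions are necessary by the Hodge index theorem, Remark~\ref{rmk:exceptions} and Proposition~\ref{prop:known}(1). So we only have to construct the curves.

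Fix $d\geq5$. For integers $l,m$ put $\delta=l^2-4dm$. A \emph{realization} of $(l,m)$ is a pair $h,x\in E_{10}$ with $q(h)=d$, $x.h=l$ and $q(x)=m$. We need realizations with $\Phi(h)\geq3$.

Call $u\in E_8\cap\ZZ^8$ \emph{admissible} if at least $3$ and at most $7$ of its coordinates are prime to $3$. Such a vector is congruent neither to $0$ nor to a root modulo $3E_8$, since for these the number of such coordinates is $0$, $2$ or $8$. By the four square theorem there is $u\in E_8\cap\ZZ^8$ with $Q(u)=N$ of the shape
\begin{equation}\label{eq:shapes}
\begin{array}{ll}
(1,0,0,0,*,*,*,*)&\text{if }N\geq1,\\
(1,1,1,0,*,*,*,*)&\text{if }N\geq2,\\
(2,2,1,0,*,*,*,*)&\text{if }N\geq5.
\end{array}
\end{equation}
Each of these vectors has inner product $1$ with some root, so it is primitive. The last two are admissible.

\begin{lemma}\label{lem:construction}
Let $s/a$ be a fraction in lowest terms with $a\geq1$ and
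\[N:=las-ma^2-ds^2>0,\]
and let $u\in E_8$ be primitive with $Q(u)=N$. Then $(l,m)$ has a realization such that $h,x$ is a basis of a primitive sublattice and
\[f.h=a,\qquad f.x=s,\qquad ax-sh=(0,0,u).\]
It satisfies $\Phi(h)\geq3$ if $3\leq a<d/2$, and also if $a=3$ and $u$ is admissible.
\end{lemma}
\begin{proof}
Let $\ZZ h\oplus\ZZ x$ be the abstract lattice with the required products. The vector $y=ax-sh$ has $q(y)=-N$. Choose integers $k,k'$ with $ak'-sk=1$ and put $z=k'h-kx$. Then $h=az+ky$ and $x=sz+k'y$. As $E_8$ is unimodular, there is $v\in E_8$ with $\langle u,v\rangle=-y.z$. The assignment
\[y\mapsto(0,0,u),\qquad z\mapsto(1,\;q(z)+Q(v),\;v)\]
is a primitive embedding with the stated properties.

Suppose that $a\geq3$ and that $e$ is isotropic with $1\leq e.h\leq2$. Then $e$ is not proportional to $f$, and Lemma~\ref{lem:two_isotropic} gives $d\leq2a$. This excludes $a<d/2$. Let $a=3$. Since $d\geq5$, the same lemma forces $e.h=2$, $e.f=1$ and $h=2f+3e+h'$. Here $h'\in f^\perp$ has $q(h')=d-6\in\{-1,0\}$, so it is a root or zero. Now $y\equiv-s(2f+h')$ modulo $3$. Passing to $f^\perp/\ZZ f$, we see that $u$ is congruent to a root or to $0$ modulo $3E_8$. So $u$ is not admissible.
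\end{proof}

The condition $N>0$ means that $s/a$ lies in the open interval
\[J=\{\xi\in\RR\mid d\xi^2-l\xi+m<0\}.\]
For $\delta>0$ this interval has midpoint $l/2d$ and length $\sqrt\delta/d$.

\subsection{The case $g\geq1$}
\begin{proposition}\label{prop:realization}
Suppose that $\delta\geq0$, $l\geq0$, $(l,m)\neq(0,0)$, and that none of the conditions (a), (b), (c) of Theorem~\ref{thm:classification} holds. Then $(l,m)$ has a realization with $\Phi(h)\geq3$. If $m=0$, then $x$ can be chosen primitive.
\end{proposition}
\begin{proof}
We distinguish three ranges for $\delta$.

\smallskip\noindent\emph{The range $0<\delta<d$.}
Apply Lemma~\ref{lem:construction} to any fraction in $J$. Suppose that $e\neq0$ is isotropic with $|e.h|\leq2$.

If $e$ lies in the span of $h$ and $x$, then $e=ax-sh$ with integers $a\neq0$ and $s$. By \eqref{eq:disc} we have $(al-2ds)^2=a^2\delta\leq4$. So either $\delta=1$ and $|a|\leq2$, which gives (a), or $\delta=4$ and $|a|=1$, which gives (b).

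Otherwise $h,x,e$ span an even lattice of rank $3$, whose determinant is even and non-zero. The projections of $x$ and $e$ to $h^\perp(-1)\otimes\RR$ have squared lengths $\delta/2d$ and at most $4/2d$. So the determinant has absolute value at most $2\delta/d<2$, a contradiction.

\smallskip\noindent\emph{The range $\delta\geq d$.}
Replacing $x$ by $\pm x+kh$ changes $l$ to $\pm l+2dk$ and preserves $\delta$. So if $m\geq1$, we can reduce to $0\leq l\leq d$. We leave pairs with $m\leq0$ unchanged. For them we will use Lemma~\ref{lem:construction}, which gives a primitive $x$.

Let $d\in\{5,6\}$. We take $s/a=1/3$, so that $N=3l-9m-d$. If $m<0$, then $N\geq9-d$. If $m=0$, then $l^2\geq d$ gives $l\geq3$, and again $N\geq9-d$. If $m\geq1$, then $5d\leq l^2\leq d^2$, which leaves $(d,l,m)=(5,5,1)$ and $(6,6,1)$. The first triple is case (c), and the second has $N=3$. Thus $N\geq3$, and \eqref{eq:shapes} provides an admissible $u$.

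Let $d\geq7$. It suffices to find a fraction in $J$ with $3\leq a<d/2$. If $m\leq0$, take $s=1$ and $a=\lfloor\sqrt d\rfloor+1$. Indeed, $N\geq a^2-d>0$ for $m<0$, and $N=la-d>0$ for $m=0$. Now let $m\geq1$. Then $J\subseteq(0,1)$ has length at least $1/\sqrt d$ and midpoint at most $1/2$.

First assume $1/2\in J$. If $a$ is odd and $\sqrt d<a<d/2$, then $(a-1)/2a\in J$. Such an $a$ exists unless $d\in\{9,10\}$: take $a=3$ for $d=7,8$ and $a=5$ for $11\leq d\leq24$, and note that $d/2-\sqrt d>2$ for larger $d$. For $d\in\{9,10\}$ the inequalities $2m+d/2<l\leq d$ leave $m=1$, $l\geq7$ or $m=2$, $l=d$. Then $1/3\in J$, except for $(d,l,m)=(9,9,2)$. This triple is realized by $h=(3,3,0)$ and $x=(1,2,0)$.

Next assume $1/2\notin J$, so that $J\subseteq(0,1/2)$. Let $M$ be the largest integer less than $d/2$. We have $M\geq3$ and $M\geq\sqrt d$. Suppose that $J$ contains no fraction with denominator at most $M$. Then it lies between two consecutive Farey fractions of order $M$, with denominators $a_1$ and $a_2$. The product of the endpoints of $J$ is $m/d$, so its upper endpoint exceeds $1/\sqrt d\geq1/M$. Hence $a_1,a_2\geq2$. Since $a_1+a_2>M$, we get $a_1a_2\geq2(M-1)>\sqrt d$. So the two fractions are less than $1/\sqrt d$ apart, a contradiction. Thus $J$ contains a fraction with $a\leq M$, and $a\geq3$ because $J\subseteq(0,1/2)$.

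\smallskip\noindent\emph{The range $\delta=0$.}
Here $m\geq1$. Write $l/2d=s/a$ in lowest terms. Then $m=ds^2/a^2$, so $a^2$ divides $d$. We take $h=ah_0$ and $x=sh_0$ with $q(h_0)=d/a^2$, and we need $a\Phi(h_0)\geq3$. For $a\geq3$ any $h_0$ will do. For $a=1$ take $h_0$ from a realization of $(0,-1)$, which we have constructed above.

For $a=2$ we have $d/4\geq2$. Take $h_0=(2,b,w)$ with $Q(w)\in\{1,2\}$ and $2b-Q(w)=d/4$. If $e$ is isotropic with $e.h_0=1$, then Lemma~\ref{lem:two_isotropic} gives $h_0=f+2e$. This is impossible because $w\notin2E_8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification} for $g\geq1$]
Take a realization of $(l,g-1)$ as in Proposition~\ref{prop:realization}. For $g\geq2$, identify $E_{10}$ with the numerical lattice of any unnodal surface such that $h$ lies in the positive cone. By Proposition~\ref{prop:known}(1) and (2), the class $h$ is very ample and $x$ is the class of the required curve.

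For $g=1$ the vector $x$ is primitive and isotropic. Take a surface as in Proposition~\ref{prop:known}(3) and choose the identification such that $x$ is the class of the elliptic curve. Since $x.h>0$, the class $h$ lies in the positive cone, so it is very ample.
\end{proof}

\subsection{The case $g=0$}
Here $\delta=l^2+4d$, and there are no exceptions.

\begin{lemma}\label{lem:chamber}
For every $l\geq1$ there is a realization of $(l,-1)$ with $\Phi(h)\geq3$, $f.h>0$ and $f.x=1$ such that every root $r\equiv x\bmod 2E_{10}$ with $r.f>0$ satisfies $r.h>0$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:construction} with $s=1$ and some $a$ with $3\leq a\leq\sqrt d+1$, so that $N=la+a^2-d$. Write $h=(a,b,w)$. For a root $r=(s',t',u')$, equation \eqref{eq:basic} reads
\[as'\,(r.h)=s'^2d-a^2+Q(au'-s'w).\]
If $r\equiv x$ modulo $2$, then $s'$ is odd. For $s'\geq3$ the right hand side is positive. For $s'=1$ we have $au'-w\in u+2aE_8$. So it suffices to choose $a$ and $u$ such that $N>0$, $\Phi(h)\geq3$ and
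\begin{equation}\label{eq:coset_condition}
Q(v)>a^2-d\qquad\text{for all }v\in u+2aE_8 .
\end{equation}
There are three cases.
\begin{itemize}
\item $d\geq9$ and $l\geq3$. Take $a=\lfloor\sqrt d\rfloor<d/2$. Since $d\leq a^2+2a$, we have $N>0$. Condition \eqref{eq:coset_condition} holds because $a^2\leq d$ and $u$ is primitive.
\item $d\geq9$ and $l\leq2$, or $(d,l)=(8,1)$. Take $a=\lfloor\sqrt d\rfloor+1<d/2$. Then $la<d$, so $0<N<a^2$. Thus $|u|$ is less than half the minimal distance of $2aE_8$, and $u$ is the shortest vector in its coset. Since $N>a^2-d$, condition \eqref{eq:coset_condition} follows.
\item $5\leq d\leq8$ and $(d,l)\neq(8,1)$. Take $a=3$. Then $N\geq5$, and we choose the admissible vector $u=(2,2,1,0,*,*,*,*)$. The first four coordinates of a vector $v\in u+6E_8$ are congruent to $(2,2,1,0)$ or to $(5,5,4,3)$ modulo $6$. Hence $Q(v)\geq9/2>9-d$.\qedhere
\end{itemize}
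\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification} for $g=0$]
Let $h,x$ be as in Lemma~\ref{lem:chamber} and $Y$ as in Proposition~\ref{prop:known}(4). Since $O(E_{10})$ is transitive on roots, we can identify $E_{10}$ with $S_Y$ such that $h$ lies in the positive cone and $\Delta(Y)$ is the set of roots congruent to $x$ modulo $2$. For every $r\in\Delta(Y)$ the number $r.f$ is odd, and $r.h$ is non-zero with the same sign. After applying reflections in $\Delta(Y)$, we may therefore assume that $h$ is ample. Then $h$ is very ample, $f$ is nef, and $x$ is effective.

Take an effective divisor with class $x$. Since $x.f=1$, exactly one of its components has positive intersection with $f$. This component has multiplicity one, and its class $c$ satisfies $c.f=1$. No smooth rational curve is orthogonal to $f$. So the other components have non-negative square, and by the Hodge index theorem their classes are multiples of $f$. Thus $c=x-kf$ with $k\geq0$, and $c^2=-2-2k$. As $c^2\geq-2$, we get $k=0$. Hence $x$ is the class of a smooth rational curve of degree $l$.
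\end{proof}

\end{document}
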